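\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title{A non-MRA frame wavelet in the Schwartz class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary, self-contained proof is given of the theorem of Baggett, Jorgensen, Merrill and
Packer that the Journ\'e multiplicity function belongs to a real-valued $C^r$ normalized tight
frame wavelet with $C^\infty$ Fourier transform. The wavelet used here is given by a closed
formula and lies in the Schwartz class, so one example serves for every $r$.
\end{abstract}

\noindent AMS Subject Classification Primary 42C40; Secondary 42C15

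\section{Introduction}

For orthonormal wavelets, smoothness and good localization together force the presence of a
multiresolution analysis (MRA). It is enough that $|\widehat\psi|$ be continuous and
$O(|x|^{-\frac12-\epsilon})$ at infinity (see \cite{HW}). The best known wavelet without an MRA,
that of Journ\'e, has the discontinuous Fourier transform
$\chi_{\pm[\frac27,\frac12]\cup\pm[2,\frac{16}7]}$, where $\pm E$ stands for $E\cup(-E)$.
There is more freedom when bases are replaced by frames.

\begin{definition}
For $\psi\in L^2(\R)$ put $\psi_{j,k}(t)=2^{j/2}\psi(2^jt-k)$. We call $\psi$ a
\emph{normalized tight frame wavelet} if
$\sum_{j,k\in\Z}|\langle f,\psi_{j,k}\rangle|^2=\|f\|^2$ for all $f\in L^2(\R)$.
\end{definition}

Frame wavelets in the Schwartz class were obtained by Han \cite{Han} by smoothing characteristic
functions. Prescribing the multiresolution structure as well is a more delicate matter. Baggett,
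Jorgensen, Merrill and Packer \cite{BJMP1} found a normalized tight frame wavelet with
$\widehat\psi\in C^\infty$ for the multiplicity function of the Journ\'e wavelet. The main
theorem of their sequel \cite[Theorem 4]{BJMP2} states that, for each fixed $r$, such a wavelet
can also be taken real-valued and $C^r$. Their proof follows the supports, jumps and decay of an
infinite product of filter matrices. It takes the frame property from the general theory in
\cite{BJMP1}, and it needs a further argument with the filter operators to identify the space
spanned by the negative dilates of $\psi$.

Our purpose is to prove this theorem directly, with $\psi$ in the Schwartz class. Everything is
built from one scalar function $G$, which is a single finite product on each of a lacunary
sequence of intervals. Smoothness and decay then come from the product rule and Taylor's theorem.
One telescoping identity gives both the frame property and the space of negative dilates.
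No theorem about wavelets is assumed.

Several ideas are borrowed. The use of two generators for the Journ\'e multiplicity function, and
the device of cancelling jumps against zeros of infinite order, are taken from
\cite{BJMP1,BJMP2}. Smooth pairs with $p^2+q^2=1$ are familiar from Meyer's wavelet
(see \cite{HW}). The telescoping argument is the usual direct proof \cite{BT} of the unitary
extension principle of Ron and Shen \cite{RS}. Bownik and Rzeszotnik \cite{BR} developed that
principle for matrix filters and used it to deform non-MRA wavelets without changing their
dimension function. What is added here is the choice of the example.

We use $\widehat f(x)=\int_\R f(t)e^{-2\pi ixt}\,dt$, and write $e_k(x)=e^{2\pi ikx}$ and
$Df(x)=\sqrt2f(2x)$, so that $\widehat{\psi_{j,k}}=D^{-j}(e_{-k}\widehat\psi)$. \emph{Periodic}
means of period $1$, and $\T=\R/\Z$ is identified with $[-\frac12,\frac12)$. Statements about
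supports and disjointness are understood up to null sets. Section 2 recalls multiplicity
functions, Section 3 gives the telescoping argument, and Section 4 contains the example.

\section{Generalized multi-resolution analyses}

The following structure was introduced by Baggett, Medina and Merrill \cite{BMM}.

\begin{definition}
A \emph{generalized multiresolution analysis (GMRA)} is an increasing sequence
$\{V_j\}_{j\in\Z}$ of closed subspaces of $L^2(\R)$, with dense union and trivial intersection,
such that $V_{j+1}=DV_j$ and $V_0$ is invariant under integer translations.
\end{definition}

If translation on $V_0$ is unitarily equivalent to multiplication by the exponentials on
$\bigoplus_iL^2(S_i)$, where $S_i\subset\T$, then $m=\sum_i\chi_{S_i}$ is the
\emph{multiplicity function} of the GMRA. An MRA has $m\equiv1$. As in \cite{BJMP2}, we say that
$m$ is \emph{associated to} $\psi$ if the spaces
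$$V_j(\psi)=\overline{\operatorname{span}}\,\{\psi_{l,k}:l<j,\ k\in\Z\}$$
form a GMRA with multiplicity function $m$. For the Journ\'e wavelet,
\begin{equation}\label{journe}
m=\chi_{S_1}+\chi_{S_2},\qquad
S_1=[-\tfrac27,\tfrac27]\cup\pm[\tfrac37,\tfrac12],\qquad S_2=[-\tfrac17,\tfrac17].
\end{equation}

We will compute $m$ by a standard observation (compare \cite{BDR}). Write
$\Per\phi(x)=\sum_{l\in\Z}|\widehat\phi(x+l)|^2$.

\begin{lemma}\label{mult}
Let $V$ be the closed span of the integer translates of $\phi_1,\phi_2\in L^2(\R)$, where
$\widehat{\phi_1}$ and $\widehat{\phi_2}$ have disjoint supports. Then translation on $V$ is
unitarily equivalent to multiplication by the exponentials on
$L^2(\{\Per\phi_1>0\})\oplus L^2(\{\Per\phi_2>0\})$, the two sets being taken in $\T$.
\end{lemma}

\begin{proof}
For trigonometric polynomials $a_1,a_2$ we have
$$\|a_1\widehat{\phi_1}+a_2\widehat{\phi_2}\|^2
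=\int_\T|a_1|^2\Per\phi_1+\int_\T|a_2|^2\Per\phi_2.$$
Thus $a_1\widehat{\phi_1}+a_2\widehat{\phi_2}\mapsto(a_1\sqrt{\Per\phi_1},a_2\sqrt{\Per\phi_2})$
extends to an isometry on $\widehat V$ that commutes with multiplication by each $e_k$. It is
onto because trigonometric polynomials are dense in $L^2$ of any finite Borel measure on $\T$.
\end{proof}

\section{Frame constructions}

In this section $A$ and $B$ denote measurable functions bounded by a multiple of
$(1+|x|)^{-2}$. For $f\in L^2(\R)$ put
\begin{equation}\label{Q}
Q[A](f)=\sum_{k\in\Z}|\langle f,e_kA\rangle|^2
=\int_0^1\Big|\sum_{l\in\Z}(f\overline A)(x+l)\Big|^2dx.
\end{equation}
The second equality is Parseval's identity for Fourier series. By the Cauchy--Schwarz
inequality, $Q[A](f)\le C_A\|f\|^2$.

\begin{lemma}\label{rules}
The forms $Q[A]$ obey the following rules.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are supported in disjoint periodic sets, then $Q[A+B]=Q[A]+Q[B]$.
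\item[(b)] If $p,q$ are real measurable periodic functions with $p^2+q^2=1$, then
$Q[pA+qB]+Q[qA-pB]=Q[A]+Q[B]$.
\item[(c)] If $A$ is supported in $E+2\Z$, where the integer translates of $E$ are disjoint,
then $Q[A(2\,\cdot)]\circ D=Q[A]$.
\item[(d)] If $A$ is continuous at $0$, then $Q[A](D^jf)$ tends to $0$ as $j\to-\infty$ and to
$|A(0)|^2\|f\|^2$ as $j\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rules (a) and (b) hold pointwise for the integrands in (\ref{Q}).

For (c), let $s(y)=\sum_l(f\overline A)(y+2l)$. This function is supported in $E+2\Z$, so
$s(y)s(y+1)=0$ a.e. Hence
$$Q[A(2\,\cdot)](Df)=\int_0^2|s(y)|^2dy=\int_0^1|s(y)+s(y+1)|^2dy=Q[A](f).$$

For (d), the seminorms $f\mapsto Q[A](D^jf)^{1/2}$ are bounded uniformly in $j$, so we may take
$f$ bounded with compact support. Then $|D^jf|\le2^{j/2}\|f\|_\infty$, and (\ref{Q}) gives
$Q[A](D^jf)=O(2^j)$. This is the first limit. For large positive $j$ the function $D^jf$ is
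supported in $[-\frac12,\frac12]$, so $Q[A](D^jf)=\int|f(x)A(2^{-j}x)|^2dx$. Dominated
convergence gives the second limit.
\end{proof}

\begin{proposition}\label{telescope}
Let $\phi_1,\phi_2,\psi$ be Schwartz functions with $\widehat{\phi_1}(0)=1$ and
$\widehat{\phi_2}(0)=0$. Suppose that $P=Q[\widehat{\phi_1}]+Q[\widehat{\phi_2}]$ satisfies
\begin{equation}\label{step}
P\circ D=P+Q[\widehat\psi].
\end{equation}
Then $\psi$ is a normalized tight frame wavelet, and $V_0(\psi)$ is the closed span of the
integer translates of $\phi_1$ and $\phi_2$.
\end{proposition}

\begin{proof}
For every $f\in L^2(\R)$ and $j\in\Z$,
$$\sum_k|\langle f,\widehat{\psi_{j,k}}\rangle|^2=Q[\widehat\psi](D^jf)=P(D^{j+1}f)-P(D^jf).$$
Summing over $j<J$ and using the first limit in (d), we get
$$\sum_{j<J}\sum_k|\langle f,\widehat{\psi_{j,k}}\rangle|^2=P(D^Jf).$$
As $J\to\infty$ the right side tends to $\|f\|^2$, which proves the frame property. For $J=0$
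the identity shows that $f$ is orthogonal to all $\widehat{\psi_{j,k}}$ with $j<0$ exactly when
it is orthogonal to all $e_k\widehat{\phi_1}$ and $e_k\widehat{\phi_2}$. The two families
therefore have the same closed span.
\end{proof}

\section{The Example}

Call a $C^\infty$ function \emph{flat} at a point if it vanishes there together with all its
derivatives. Let $z_n=\frac27(1-8^{-n})$, so that $z_1=\frac14$ and $z_n\uparrow\frac27$. Fix
real, even, periodic $C^\infty$ functions $p$ and $q$ such that:
\begin{enumerate}
\item[(i)] $p^2+q^2=1$;
\item[(ii)] $p=1$ and $q=0$ on $[-\frac17,\frac17]$;
\item[(iii)] $p\ne0$ almost everywhere;
\item[(iv)] $p$ and $1-q$ are flat at each point of $Z=\pm\{\frac27,z_1,z_2,\dots\}$.
\end{enumerate}
Such functions are easy to find. Every nonempty closed set $K\subset\T$ is the zero set of a
nonnegative $C^\infty$ function that is flat on $K$. Indeed, take a smooth bump that is positive
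on the $i$th complementary arc and zero elsewhere, scale it to have $C^i$ norm at most $2^{-i}$,
and sum over $i$. If $K=-K$, adding the reflection makes the function even. Let $a$ and $b$ be
such functions for the closed sets $Z$ and $[-\frac17,\frac17]$, which have no common point,
and set
$$p=\frac a{\sqrt{a^2+b^2}},\qquad q=\frac b{\sqrt{a^2+b^2}}.$$
Then (i)--(iv) hold, since $Z$ is countable and $1-q=p^2/(1+q)$.

For $n\ge0$ let $k_n=8^nz_n$. These are the even integers $0,2,18,146,\dots$, and
$k_{n+1}=8k_n+2$. Put
\begin{equation}\label{intervals}
I_n=k_n+[0,\tfrac27]=8^n[z_n,\tfrac27],\qquad\text{so that}\qquad
\tfrac18I_{n+1}=k_n+[\tfrac14,\tfrac27]\subset I_n.
\end{equation}
The basic function is
\begin{equation}\label{G}
G(x)=\begin{cases}
\displaystyle p\Big(\frac x{8^n}\Big)\prod_{j=1}^{n-1}q\Big(\frac x{8^j}\Big)
 & x\in\pm I_n,\ n\ge1,\\[2ex]
0&\text{otherwise,}
\end{cases}
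\end{equation}
where an empty product is $1$. Write $\chi=\chi_{[-\frac27,\frac27]}$, $G_2=G(2\,\cdot)$ and
$G_4=G(4\,\cdot)$, and set
$$F=p\chi+qG,\qquad U=q\chi-pG,\qquad W=F(\cdot/2)-\chi-G_4.$$
We define the two generators and the wavelet by
\begin{equation}\label{def}
\widehat{\phi_1}=F+G_4,\qquad\widehat{\phi_2}=G_2,\qquad\widehat\psi=U+W.
\end{equation}
All of these functions are real and even. We first locate their supports.

\begin{lemma}\label{supports}
Each function below is supported in $E+2\Z$, for the set $E$ written under it:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\chi,\ G,\ F,\ U& W& G_4& G_2\\ \hline
{[-\frac27,\frac27]}&\pm[\frac27,\frac12]&\pm[\frac12,\frac47]&\pm[1,\frac87]
\end{array}$$
Each $E$ has disjoint integer translates, and the four sets $E+2\Z$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The last sentence is clear by inspection. The first, third and fourth columns follow from
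(\ref{intervals}), because the $k_n$ are even integers.

For the second column, consider
\begin{equation}\label{split}
W(2x)=F(x)-\chi(2x)-G(8x)
\end{equation}
with $x\ge0$. All three terms on the right vanish off $\bigcup_{n\ge0}I_n$, so let $x=k_n+t$
with $n\ge0$ and $0\le t\le\frac27$. If $t\le\frac17$, then $F(x)=\chi(x)=\chi(2x)$ by (ii), and
$G(8x)=0$ by (\ref{intervals}). If $t\ge\frac14$, then $\chi(2x)=0$ and $8x\in I_{n+1}$, so
$$G(8x)=p\Big(\frac x{8^n}\Big)\prod_{j=0}^{n-1}q\Big(\frac x{8^j}\Big)=F(x).$$
In both cases $W(2x)=0$. Thus $W(2\,\cdot)$ is supported in $\pm[\frac17,\frac14]+\Z$, as
required.
\end{proof}

Next come smoothness and decay.

\begin{proposition}\label{schwartz}
The functions $\phi_1$, $\phi_2$ and $\psi$ belong to the Schwartz class.
\end{proposition}

\begin{proof}
By (iv), the factor $p(x/8^n)$ in (\ref{G}) is flat at both ends of $I_n=8^n[z_n,\frac27]$. A
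bounded set meets only finitely many $I_n$, so $G\in C^\infty$.

Fix integers $d,N\ge0$, and let $M\ge1$ bound $|q^{(i)}|$ for $0\le i\le d$. For $x\in I_n$,
$n\ge1$, we have $|x|<8^n$ and $|x/8^n-\frac27|<8^{-n}$. Since $p$ is flat at $\frac27$,
Taylor's theorem gives a constant $C$, independent of $n$ and $x$, such that
$$|p^{(i)}(x/8^n)|\le C\,8^{-n(N+1)}\qquad(0\le i\le d).$$
Differentiating the product of $n$ factors in (\ref{G}) $d$ times produces $n^d$ terms. Each
term contains one factor $p^{(i)}(x/8^n)$ and at most $d$ differentiated factors $q$. Its
remaining factors, including those from the chain rule, have modulus at most $1$. Therefore
$$|x^NG^{(d)}(x)|\le CM^dn^d\,8^{-n}\qquad(x\in I_n).$$
The right side is bounded in $n$, so $G$ is a Schwartz function.

So are $pG$ and $qG$, as $p$ and $q$ are smooth and periodic. Also $p\chi$ and $(1-q)\chi$ are
$C^\infty$ with compact support, by (iv). It follows that $F$, $\widehat{\phi_1}$,
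$\widehat{\phi_2}$ and
$$\widehat\psi=F(\cdot/2)-G_4-pG-(1-q)\chi$$
are Schwartz functions, and hence so are their inverse Fourier transforms.
\end{proof}

The identity needed for telescoping now follows from the rules of Lemma \ref{rules}.

\begin{proposition}\label{identity}
The functions in (\ref{def}) satisfy (\ref{step}).
\end{proposition}

\begin{proof}
By Lemma \ref{supports}, $F$ and $U$ are supported in $[-\frac27,\frac27]+\Z$, while $G_4$ and
$W$ are supported in its complement. Rule (a) gives
$$P=Q[F]+Q[G_4]+Q[G_2],\qquad Q[\widehat\psi]=Q[U]+Q[W].$$
By (\ref{split}), $F=\chi(2\,\cdot)+W(2\,\cdot)+G_4(2\,\cdot)$. The three summands are supported
in the disjoint periodic sets $\frac12E+\Z$ given by the first three columns of Lemma
\ref{supports}. Since $G_4=G_2(2\,\cdot)$ and $G_2=G(2\,\cdot)$, rule (a) shows that
$$P=Q[\chi(2\,\cdot)]+Q[W(2\,\cdot)]+Q[G_4(2\,\cdot)]+Q[G_2(2\,\cdot)]+Q[G(2\,\cdot)].$$
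Rule (c) applies to all five terms, and rule (b) gives $Q[\chi]+Q[G]=Q[F]+Q[U]$. Hence
\begin{align*}
P\circ D&=Q[\chi]+Q[W]+Q[G_4]+Q[G_2]+Q[G]\\
&=\big(Q[F]+Q[G_4]+Q[G_2]\big)+\big(Q[U]+Q[W]\big)=P+Q[\widehat\psi].\qedhere
\end{align*}
\end{proof}

This brings us to the main result, which contains \cite[Theorem 4]{BJMP2}.

\begin{theorem}\label{main}
There is a real-valued normalized tight frame wavelet $\psi$ in the Schwartz class whose
associated multiplicity function is that of the Journ\'e wavelet. In particular,
$\widehat\psi\in C^\infty$ and $\psi\in C^r$ for every $r\ge0$.
\end{theorem}

\begin{proof}
Take $\psi$ from (\ref{def}). It is a Schwartz function by Proposition \ref{schwartz}, and it is
real-valued because $\widehat\psi$ is real and even. We have $\widehat{\phi_1}(0)=1$ and
$\widehat{\phi_2}(0)=0$. By Propositions \ref{telescope} and \ref{identity}, $\psi$ is a
normalized tight frame wavelet, and $V_0(\psi)$ is the closed span of the integer translates of
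$\phi_1$ and $\phi_2$.

The spaces $V_j=V_j(\psi)$ are increasing and satisfy $V_{j+1}=DV_j$ by definition. By what was
just proved, their union is dense and $V_0$ is translation invariant. To see that their
intersection is trivial, note that every function in $\widehat{V_0}$ is supported in
$$\Omega=\pm\bigcup_{n\ge0}\big(I_n\cup\tfrac12I_n\cup\tfrac14I_n\big).$$
Since the $k_n$ grow geometrically, $|\Omega\cap[-R,R]|=O(\log R)$ as $R\to\infty$. If
$f\in\bigcap_jV_j$, then $\widehat f$ is supported in $2^{-j}\Omega$ for every $j$. For each
fixed $R$,
$$|2^{-j}\Omega\cap[-R,R]|=2^{-j}\,|\Omega\cap[-2^jR,2^jR]|\to0\qquad(j\to\infty),$$
so $f=0$. Thus $\{V_j\}$ is a GMRA.

It remains to find its multiplicity function. By Lemma \ref{supports}, $\widehat{\phi_1}$ and
$\widehat{\phi_2}$ are supported in the disjoint sets $E_1+2\Z$ and $E_2+2\Z$, where
$$E_1=[-\tfrac27,\tfrac27]\cup\pm[\tfrac12,\tfrac47],\qquad E_2=\pm[1,\tfrac87].$$
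Modulo $1$, these are the sets $S_1$ and $S_2$ of (\ref{journe}). Moreover,
$\widehat{\phi_1}(x)$ equals $p(x)$ on $[-\frac27,\frac27]$ and $p(x/2)$ on
$\pm[\frac12,\frac47]$, while $\widehat{\phi_2}(x)=p(x/4)$ on $\pm[1,\frac87]$. By (iii),
$\widehat{\phi_i}\ne0$ almost everywhere on $E_i$. Hence $\{\Per\phi_i>0\}=S_i$ up to a null
set, and Lemma \ref{mult} gives $m=\chi_{S_1}+\chi_{S_2}$.
\end{proof}

\begin{remark}
In the notation of \cite{BJMP2}, the example has the low-pass filters
$$h_{1,1}=\sqrt2\big(p(2\,\cdot)\chi_{[-\frac17,\frac17]}+\chi_{\pm[\frac14,\frac27]}\big),
\qquad h_{1,2}=\sqrt2\,q(2\,\cdot)\chi_{[-\frac17,\frac17]},$$
together with $h_{2,1}=\sqrt2\chi_{\pm[\frac37,\frac12]}$ and $h_{2,2}=0$. The main difference
lies at $\pm\frac14$. In \cite{BJMP2} the filter $h_{1,1}$ passes smoothly through these points.
This makes the support of $\widehat{\phi_1}$ branch, so that the number of its intervals at
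scale $8^n$ grows like $2^n$. Here the jumps of the Journ\'e filter at $\pm\frac14$ are kept.
Nothing branches, and the flat zeros at the points $z_n$ prevent the jumps from reaching
$\widehat\psi$.
\end{remark}

\end{document}
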